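\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Lim}{Lim}

\title{Pathwise Stochastic Integrals without Medial Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nutz's theorem that the stochastic integrals of a
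predictable process under a non-dominated family of measures have a common
version, defined path by path. The integrand is smoothed by exponential
averaging, and the resulting integrals converge uniformly along a subsequence
drawn from a fixed family. Neither medial limits nor martingale estimates are
needed.
\end{abstract}

\section{Introduction}

This note is concerned with the following aggregation problem. A process $X$ is
a semimartingale under every measure $P$ in a family $\cP$, and $H$ is a
predictable integrand. Each $P$ determines the integral of $H$ only up to its
own nullsets, and one asks for a single process, computed from the paths, that
is a version of all these integrals. The question arises when the measures are
mutually singular, as in models of uncertain volatility~\cite{DM} and in second
order backward equations~\cite{STZbsde}.

The obstacle is that approximations of a stochastic integral converge in
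probability, so that the subsequence along which they converge almost surely
depends on $P$. When $H$ is the left limit of a c\`adl\`ag adapted process,
Bichteler~\cite{Bi} avoids this by a discretization that converges fast under
every $P$; see also Karandikar~\cite{Ka}. Soner, Touzi and Zhang~\cite{STZagg}
instead restrict the family $\cP$.

Arbitrary predictable integrands were treated by Nutz~\cite{Nu}, under the
Continuum Hypothesis and assuming that one increasing process $A$ dominates the
characteristics of $X$. He averages $H$ against $dA$ over short time windows. To
show that the integrals of the averages converge, he removes the large jumps of
$X$, decomposes and localizes the rest, and estimates the martingale and the
drift separately. He then applies Mokobodzki's medial limit~\cite{Me} at rational
times and regularizes the result to obtain c\`adl\`ag paths. We know of no other
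proof of his theorem.

We keep Nutz's plan of averaging, integrating by parts and passing to a limit,
but shorten the argument in two ways. First, our averages converge $dA$-almost
everywhere and the exceptional set does not contribute to the integral, so that
dominated convergence replaces all reductions and estimates for $X$. Second, we
do without the theorem on medial limits. It suffices to have a family of
subsequences that contains arbitrarily sparse ones, any two of which have
infinitely many terms in common. Such a family is constructed in a few lines. As
the limit is then an ordinary uniform limit of paths, nothing has to be
regularized.

These tools have a history. Our family is a weak form of Mokobodzki's rapid
ultrafilters~\cite{Mo}. The limit it defines is a probability limit
identification function in the sense of Simons~\cite{Si}; such functions were
obtained from the Continuum Hypothesis by \v{S}t\v{e}p\'an~\cite{St}, and on
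separable metrizable spaces, with applications to stochastic analysis, by
K\v{r}\'{\i}\v{z} and \v{S}t\v{e}p\'an~\cite{KrSt}. Smoothing an integrand after
a time change is also classical; cf.\ \cite[Section~3.2]{KS}. Our contribution is
to reduce the theorem to these two elementary devices, both of which are proved
below. Like~\cite{Nu}, we work in ZFC with the Continuum Hypothesis.

\section{Main Result}

We use the setting of~\cite{Nu}. Fix a measurable space $(\Omega,\cF)$, a
right-continuous filtration $\F=(\cF_t)_{t\in[0,1]}$ and a set $\cP$ of
probability measures on $\cF$. Let $\cF^P_t$ be generated by $\cF_t$ and all
subsets of $P$-nullsets in $\cF$, and put $\cF^*_t:=\bigcap_{P\in\cP}\cF^P_t$.
We are given an $\F^*$-adapted process $X$ with c\`adl\`ag paths and an
$\F^*$-predictable process $H$. Under each $P\in\cP$, we suppose that $X$ is a
semimartingale and that $H$ is $X$-integrable. Stochastic calculus under $P$
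takes place in the filtration $\F^P$, and $I^P(K)$ denotes the $P$-integral of
$K$ with respect to $X$. All time integrals run over $(0,t]$, and $ucp(P)$ means
uniform convergence on $[0,1]$ in $P$-probability.

\begin{assumption}\label{as:A}
There is an $\F^*$-predictable increasing process $A$ with c\`adl\`ag paths such
that, for every $P\in\cP$, the characteristics $(B^P,\br{X^c}^P,\nu^P)$ of $X$
satisfy
\[
  \Var(B^P)+\br{X^c}^P+(x^2\wedge1)*\nu^P\ll A\qquad P\text{-a.s.}
\]
\end{assumption}

We call $A$ the \emph{clock} and normalize it by $A_0=0$.

\begin{theorem}[Nutz]\label{th:main}
Let Assumption~\ref{as:A} hold. Then there is an $\F^*$-adapted process $Y$ with
c\`adl\`ag paths such that
\[
  Y=I^P(H)\quad P\text{-a.s.}\quad\text{for all }P\in\cP.
\]
Its construction is pathwise: $Y(\omega)=\Phi(H(\omega),X(\omega),A(\omega))$ for
all $\omega$, where the map $\Phi$ does not depend on $\Omega$, $\F$ or $\cP$.
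\end{theorem}

The statement in \cite[Theorem~2.2]{Nu} mentions only the paths $H(\omega)$ and
$X(\omega)$, but the construction given there uses $A(\omega)$ as well; see
\cite[Lemma~2.4]{Nu}. We have made this dependence explicit. It disappears if $A$
is a function of the path of $X$, such as $A_t=t$ or the pathwise quadratic
variation of a continuous local martingale. Example~\ref{ex:clock}, which is not
part of the proof, shows that it cannot be removed in general.

We use three textbook facts about the integral under a fixed $P$.
\begin{itemize}
\item[(F1)] If $K$ is predictable and c\`adl\`ag, of finite variation and null at
$0$, then $I^P(K)=KX-\int X_-\,dK$ \cite[I.4.49]{JS}.
\item[(F2)] If predictable processes $K^n$ converge pointwise to $K$ and are
dominated by an $X$-integrable process, then $I^P(K^n)\to I^P(K)$ in $ucp(P)$
\cite[Theorem~IV.32]{Pr}.
\item[(F3)] If $D$ is a predictable set, the characteristics of $I^P(\1_D)$ are
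the restrictions to $D$ of those of $X$; and a semimartingale whose
characteristics vanish is constant. Both are read off the canonical
representation \cite[II.2.34]{JS}.
\end{itemize}

\subsection{Exponential Averages}

Given a bounded $\F^*$-predictable process $K$ and $n\geq1$, define
\begin{equation}\label{eq:avg}
  K^n_t:=e^{-nA_t}\int_0^t K_s\,d(e^{nA_s}),\qquad
  J^n(K):=K^nX-\int X_-\,dK^n .
\end{equation}
The process $K^n$ is predictable, c\`adl\`ag and of finite variation, with
$K^n_0=0$ and $|K^n|\leq\sup|K|$. Thus both integrals are Lebesgue--Stieltjes
integrals, and each path of $J^n(K)$ is a c\`adl\`ag function determined by the
corresponding paths of $K$, $X$ and $A$.

\begin{lemma}\label{le:avg}
For every $P\in\cP$, we have $J^n(K)\to I^P(K)$ in $ucp(P)$.
\end{lemma}

\begin{proof}
We first fix $\omega$ and show that $K^n\to K$ holds $dA$-a.e. For $0<u\leq A_1$,
let $\tau(u):=\inf\{t: A_t\geq u\}$. As $\tau(u)\leq t$ is equivalent to
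$u\leq A_t$, the map $\tau$ carries $du$ to $dA$ and $ne^{nu}\,du$ to
$d(e^{nA})$. Hence
\[
  K^n_t=\int_0^{A_t}K_{\tau(v)}\,ne^{-n(A_t-v)}\,dv .
\]
Let $t=\tau(u)$, where $u$ is a Lebesgue point of $K\circ\tau$. Either $u=A_t$,
or $u<A_t$ and then $K\circ\tau=K_t$ on $[u,A_t]$. In both cases the mean of
$|K\circ\tau-K_t|$ over $[A_t-\delta,A_t]$ tends to zero with $\delta$. Since the
kernel is bounded by $n$ and has mass at most $e^{-R}$ to the left of $A_t-R/n$,
for every $R>0$, it follows that $K^n_t\to K_t$. Almost every $u$ is a Lebesgue
point, so the claim is proved.

Now fix $P$. The set $D:=\{K^n\not\to K\}$ is predictable and $\int\1_D\,dA=0$,
so that $I^P(\1_D)=0$ by Assumption~\ref{as:A} and (F3). Using (F1) and then
(F2), we conclude that
\[
  J^n(K)-I^P(K)=I^P(K^n-K)=I^P\big((K^n-K)\1_{D^c}\big)\to0
  \quad\text{in }ucp(P). \qedhere
\]
\end{proof}

\subsection{Aggregation along Subsequences}

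The next lemma is the only place where the Continuum Hypothesis is used.

\begin{lemma}\label{le:family}
There is a family $\cS$ of subsets of $\N$ such that
\begin{itemize}
\item[(a)] $S\cap S'$ is infinite for all $S,S'\in\cS$;
\item[(b)] whenever $0\leq\varepsilon_n\to0$, some $S\in\cS$ satisfies
$\sum_{n\in S}\varepsilon_n<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Index the nonnegative null sequences as $\varepsilon^\alpha$, where $\alpha$ runs
through the countable ordinals. Suppose that infinite sets $S_\beta$ have been
chosen for $\beta<\alpha$. Arrange $\N$ and these countably many sets in a list
$T_1,T_2,\dots$ in which each occurs infinitely often. Pick $n_1<n_2<\cdots$ with
$n_k\in T_k$ and $\varepsilon^\alpha_{n_k}\leq2^{-k}$, and let
$S_\alpha:=\{n_1,n_2,\dots\}$. The sets $S_\alpha$ satisfy (a) and (b).
\end{proof}

Fix such a family. For c\`adl\`ag functions $y^n$ on $[0,1]$, we set
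\[
  \Lim_n y^n:=
  \begin{cases}
    y & \text{if $y^n\to y$ uniformly along some $S\in\cS$,}\\
    0 & \text{if there are no such $S$ and $y$.}
  \end{cases}
\]
By (a), the function $y$ does not depend on $S$. As a uniform limit, it is
c\`adl\`ag.

\begin{lemma}\label{le:lim}
Let $Y^n$ be processes with c\`adl\`ag paths. Suppose that for each $P\in\cP$
they converge in $ucp(P)$ to an $\F^P$-adapted c\`adl\`ag process $Y^P$. Then
$Y(\omega):=\Lim_n Y^n(\omega)$ is $\F^*$-adapted, and $Y=Y^P$ $P$-a.s.\ for all
$P\in\cP$.
\end{lemma}

\begin{proof}
Fix $P$ and let $\xi_n:=1\wedge\sup_t|Y^n_t-Y^P_t|$. By (b), there is $S\in\cS$
with $\sum_{n\in S}E^P[\xi_n]<\infty$. Thus $\xi_n\to0$ along $S$ outside a
$P$-nullset, and there $Y=Y^P$ by the definition of $\Lim$. In particular, $Y_t$
is $\cF^P_t$-measurable. This holds for every $P$, so $Y_t$ is
$\cF^*_t$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
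Define, path by path,
\[
  Y:=\Lim_m\,\Lim_n\,J^n\big(H\1_{\{|H|\leq m\}}\big).
\]
By Lemmas~\ref{le:avg} and~\ref{le:lim}, the inner limit is $P$-a.s.\ equal to
$I^P(H\1_{\{|H|\leq m\}})$ for every $P\in\cP$. These integrals tend to $I^P(H)$
in $ucp(P)$ by (F2), so Lemma~\ref{le:lim} applies to the outer limit as well.
Together with~\eqref{eq:avg}, the displayed formula defines the map $\Phi$.
\end{proof}

\begin{remark}
(i) The first assertion of Theorem~\ref{th:main} holds even without
Assumption~\ref{as:A}. Indeed, the bounded predictable $K$ for which the
integrals $I^P(K)$ have a common $\F^*$-adapted c\`adl\`ag version form a vector
space. It contains the constants and the elementary integrands, and by (F2) and
Lemma~\ref{le:lim} it is closed under bounded pointwise limits. The monotone
class theorem shows that it contains every bounded predictable process, and
truncation extends the conclusion to $H$. Stricker and Yor~\cite{SY} argue in
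this way for integrals depending on a parameter.

(ii) Unlike the medial limit, $\Lim$ is not claimed to be universally measurable.
That property serves in \cite[Remark~2.6(ii)]{Nu} to shrink $\F^*$ slightly, but
it is not needed for the theorem. By a result of Blackwell~\cite{Bl}, no Borel
map can take the place of $\Lim$ in Lemma~\ref{le:lim}.
\end{remark}

\subsection{Dependence on the Clock}

Finally, we show that the paths of $H$ and $X$ alone do not determine the
integral. The point is that an integral can depend on the filtration, a question
studied by Karandikar and Rao~\cite{KR}. We hide a singular drift on a random
Cantor set, an idea suggested by the randomized shifts of Shamov~\cite{Sh}.

\begin{example}\label{ex:clock}
There is a setting with $\cP=\{P_1,P_2\}$ and bounded $H$ in which
Assumption~\ref{as:A} holds, but no map $\Psi$, measurable or not, satisfies
$\Psi(H,X)=I^P(H)$ $P$-a.s.\ for both $P\in\cP$.

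\smallskip
\emph{The processes.} On a complete probability space $(\Omega_0,P_0)$, take
independent Poisson processes $N^k$ with rates $\lambda_k=8^k$, $k\geq1$. Let
\[
  X^k_t:=4^{-k}(\lambda_kt-N^k_t),\qquad X:=\sum_{k\geq1}X^k.
\]
As $E[(X^k_1)^2]=2^{-k}$, Doob's inequality shows that the series converges in
$L^2$, uniformly in time. Divide $(0,1]$ into $32^k$ intervals $(a,b]$ of equal
length, called $k$-cells. Toss a fair coin for each cell, independently of
everything else, and let $U_k$ be the union of the $k$-cells showing heads.
Starting from $C_0:=(0,1]$, let $C_k$ be the union of the $k$-cells in
$C_{k-1}\cap U_k$ on which $N^k$ has no jump, and put
$V_k:=C_k\cup(U_k\setminus C_{k-1})$. The sets $U_k$ and $V_k$ differ only within
$C_{k-1}\setminus C_k$, and these differences are disjoint for distinct $k$.
Therefore
\[
  D:=\liminf_k U_k=\liminf_k V_k\supseteq\bigcap_k C_k .
\]
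By Fubini's theorem, $D$ is a.s.\ Lebesgue-null. Let $\G^1$ and $\G^2$ be the
usual augmentations of the filtration of $(N^k)_k$, enlarged at time zero by
$(U_k)_k$ and by $(V_k)_k$, respectively. Then $H:=\1_D$ is predictable for both.

\smallskip
\emph{The two integrals.} In $\G^1$, the process $X$ is a martingale with
$\br{X}_t=t$, so that $\int H\,dX=0$.

In $\G^2$, the sets $C_k=C_{k-1}\cap V_k$ are known at time zero. For a $k$-cell
$I$, let $\chi_I$ indicate that $N^k$ has no jump in $I$. Given the Poisson
processes, the probability that $V_1,\dots,V_n$ take prescribed values is a
product with one factor for each $k$-cell $I$, $k\leq n$, namely
\[
  \tfrac12\ \text{ if } I\cap C_{k-1}=\emptyset,\qquad
  \tfrac12\chi_I\ \text{ if } I\subseteq C_k,\qquad
  1-\tfrac12\chi_I\ \text{ if } I\subseteq C_{k-1}\setminus C_k.
\]
By Bayes' rule, conditionally on $(V_k)_k$, the pieces of the processes $N^k$ on
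their cells are independent, each with the Poisson law reweighted by its factor.
Hence $N^k$ has intensity $\lambda_k$ outside $C_{k-1}$ and $0$ on $C_k$. On a
cell $(a,b]\subseteq C_{k-1}\setminus C_k$, the intensity is
$\lambda_k/(1-\frac12e^{-\lambda_k(b-t)})$ up to the first jump in the cell and
$\lambda_k$ afterwards. Since $\lambda_k(b-a)=4^{-k}$, the first expression is
within $2\cdot4^{-k}\lambda_k$ of $2\lambda_k$, and the conditional probability of
a jump in the cell is at most $2\cdot4^{-k}$. It follows that
\[
  X^k=M^k+\int\big(2^{k+1}\1_{C_k}-2^k\1_{C_{k-1}}+r^k\big)\,ds,
  \qquad E\int_0^1|r^k_s|\,ds\leq4\cdot2^{-k},
\]
where the $M^k$ are orthogonal $\G^2$-martingales with $\br{M^k}\ll dt$ and
$E[(M^k_1)^2]=2^{-k}$. On summing over $k$, the drift telescopes. We find that
$\int2^{n+1}\1_{C_n}\,ds$ converges in $L^1$, uniformly in time, to a continuous
increasing process $Z$, and that
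\[
  X=\sum_kM^k+Z+\int\Big(\sum_kr^k-2\Big)\,ds .
\]
The process $Z$ is constant on each $n$-cell outside $C_n$, so $dZ$ is carried by
$\bigcap_nC_n\subseteq D$. The other two terms do not charge the Lebesgue-null
set $D$. Thus $\int H\,dX=Z$ in $\G^2$, and
\[
  E[Z_1]=\lim_n\,2^{n+1}\prod_{k\leq n}\tfrac12\exp(-4^{-k})=2e^{-1/3}>0 .
\]

\smallskip
\emph{Conclusion.} Let $\Omega$ be the disjoint union of two copies of
$\Omega_0$, with the same $H$ and $X$ on both. On the $i$th copy, use the
filtration $\G^i$ and let $P_i$ be the copy of $P_0$. Assumption~\ref{as:A} holds
with $A_t=t$ on the first copy and $A_t=t+Z_t$ on the second. If a map $\Psi$ as
above existed, $\Psi(H,X)$ would be $P_0$-a.s.\ equal to both $0$ and $Z$, which
is impossible.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{Bi}
K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales.
\emph{Ann. Probab.}, 9:49--89, 1981.

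\bibitem{Bl}
D.~Blackwell. There are no Borel SPLIFs.
\emph{Ann. Probab.}, 8:1189--1190, 1980.

\bibitem{DM}
L.~Denis and C.~Martini. A theoretical framework for the pricing of contingent
claims in the presence of model uncertainty.
\emph{Ann. Appl. Probab.}, 16:827--852, 2006.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}.
Springer, 2nd edition, 2003.

\bibitem{Ka}
R.~L. Karandikar. On pathwise stochastic integration.
\emph{Stochastic Process. Appl.}, 57:11--18, 1995.

\bibitem{KR}
R.~L. Karandikar and B.~V. Rao. Stochastic integrals and two filtrations.
arXiv:2009.12018, 2020.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}.
Springer, 2nd edition, 1991.

\bibitem{KrSt}
P.~K\v{r}\'{\i}\v{z} and J.~\v{S}t\v{e}p\'an. Probability limit identification
functions on separable metrizable spaces.
\emph{Acta Univ. Carolin. Math. Phys.}, 51(2):29--36, 2010.

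\bibitem{Me}
P.-A. Meyer. Limites m\'ediales, d'apr\`es Mokobodzki. In \emph{S\'eminaire de
Probabilit\'es VII}, Lecture Notes in Math. 321, pages 198--204. Springer, 1973.

\bibitem{Mo}
G.~Mokobodzki. Ultrafiltres rapides sur $\N$. Construction d'une densit\'e
relative de deux potentiels comparables.
\emph{S\'eminaire de th\'eorie du potentiel}, 12, expos\'e 12, 1967--1968.

\bibitem{Nu}
M.~Nutz. Pathwise construction of stochastic integrals.
\emph{Electron. Commun. Probab.}, 17(24):1--7, 2012. arXiv:1108.2981.

\bibitem{Pr}
P.~Protter. \emph{Stochastic Integration and Differential Equations}.
Springer, 2nd edition, 2004.

\bibitem{Sh}
A.~Shamov. On Gaussian multiplicative chaos.
\emph{J. Funct. Anal.}, 270:3224--3261, 2016.

\bibitem{Si}
G.~Simons. Identifying probability limits.
\emph{Ann. Math. Statist.}, 42:1429--1433, 1971.

\bibitem{STZagg}
H.~M. Soner, N.~Touzi, and J.~Zhang. Quasi-sure stochastic analysis through
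aggregation. \emph{Electron. J. Probab.}, 16:1844--1879, 2011.

\bibitem{STZbsde}
H.~M. Soner, N.~Touzi, and J.~Zhang. Wellposedness of second order backward SDEs.
\emph{Probab. Theory Related Fields}, 153:149--190, 2012.

\bibitem{St}
J.~\v{S}t\v{e}p\'an. The probability limit identification function exists under
the continuum hypothesis. \emph{Ann. Probab.}, 1:712--715, 1973.

\bibitem{SY}
C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre.
\emph{Z. Wahrsch. Verw. Gebiete}, 45:109--133, 1978.

\end{thebibliography}

\end{document}
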